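# Fourier restriction above rectangles: the full range and the sharp logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwend and Stovall conjectured extension estimates for surfaces that are elliptic over rectangles of arbitrary eccentricity, and proved them in the bilinear range. We show that their conjectures follow, in the full range and in every dimension, from the ordinary restriction estimate for the paraboloid, for which proofs appeared in 2026. For the paraboloid and $3<q\le4$ we also determine the asymptotics they left open: the conjectured loss $(l_d/l_{d-1})^\varepsilon$ is exactly $(\log(2l_d/l_{d-1}))^{1/2-1/q}$.

## 1. Introduction

Let $Q\subset\mathbb R^d$ be an axis-parallel rectangle with sides $l_1\le\dots\le l_d$. Put
$$E_gf(t,x)=\int_Q e^{i(x\cdot\xi+tg(\xi))}f(\xi)\,d\xi,\qquad E=E_{|\xi|^2}.$$
Fix $\Lambda\ge1$. Write $g\in\mathcal G(Q)$ if $g\in C^{d+2}(\overline Q)$ is real and
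$$D^2g\ge\Lambda^{-1}I,\qquad l_1^{\alpha_1}\cdots l_d^{\alpha_d}\,|\partial^\alpha D^2g|\le\Lambda\quad(|\alpha|\le d).$$
This class is preserved by translation, addition of affine functions, parabolic rescaling and passage to subrectangles. It contains the phases called *elliptic over $Q$* in [SS], with regularity parameter at least $d$ and small $\varepsilon_0$. (Open or unbounded rectangles are handled by exhaustion.) Third derivatives may have size $1/l_1$, so estimates for a fixed smooth surface do not give uniform bounds for this class.

Schwend and Stovall made two conjectures.

**(A)** [SS, Conjecture 1.2]. If $q=\frac{d+2}{d}p'>p$, then $\|E_g\|_{L^p(Q)\to L^q}\lesssim1$, uniformly in $Q$ and $g$.

**(B)** [SS, Conjecture 1.4]. For the other admissible exponents, the norm is bounded by explicit monomials in the $l_i$. In particular, suppose that
$$q=\frac{2(d-j-\theta+1)}{d-j-\theta}\le p,\qquad 0\le j\le d-2,\quad 0<\theta\le1. \tag{1.1}$$
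Then the conjectured bound is $C_\varepsilon\mathcal M\,(l_d/l_{j+1})^\varepsilon$, where
$$\mathcal M=|Q|^{\frac1q-\frac1p}\,(l_1\cdots l_j\,l_{j+1}^\theta)^{1-\frac2q}.$$

### Previous results

The two-dimensional problem goes back to Buschenhenke, Müller and Vargas [BMV]. The main theorem of [SS] says that (A), in dimensions at most $d$, implies (B). That paper obtains (A) for $q>2(d+3)/(d+1)$, and (B) for $q>10/3$ and in certain interpolation regions. In the range (1.1) it shows that the norm divided by $\mathcal M$ tends to infinity with $l_d/l_{j+1}$, and it leaves the rate open.

There has since been great progress for fixed surfaces. Consider the statement

**$(\mathrm R_d)$** $\ \|Ef\|_{L^q(\mathbb R^{1+d})}\le C_q\|f\|_q$ for all $q>2+2/d$ and all $f$ supported in the unit ball.

The case $d=1$ is the Fefferman–Zygmund theorem. Wang and Wu [WW] reached $q>22/7$ for $d=2$. The statement $(\mathrm R_2)$ is contained in OpenAI's preprint [OA, Theorem 1.1]. Building on further work of OpenAI, Chung [Ch, Theorem 1.1] obtains the full range for the sphere in every dimension, including the scaling line. This gives $(\mathrm R_d)$ for all $d$ by the classical parabolic rescaling.

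We have not checked the proofs in these recent preprints. We therefore keep $(\mathrm R_d)$ as an explicit hypothesis, and use nothing else from them. We know of no earlier proof of (A) or (B) in the full range for any $d\ge2$, and of no determination of the rate.

### New results

**Theorem 1.** *Let $d\ge2$ and assume $(\mathrm R_d)$. If $q=\frac{d+2}{d}p'>p$, then*
$$\|E_gf\|_q\le C(d,p,\Lambda)\|f\|_{L^p(Q)}\qquad\text{for all } Q \text{ and all } g\in\mathcal G(Q).$$

Thus (A) is equivalent to $(\mathrm R_d)$. By [SS, Theorem 1.5], **both conjectures hold in full for $d=2$ given [OA], and in all dimensions given [Ch].** This also discharges the hypothesis of [SS, Theorem 1.7], which gives the sharp range for the surfaces $\sum|\xi_i|^{\beta_i}$.

The second theorem goes beyond (B).

**Theorem 2.** *Let $d\ge2$. Throughout the range (1.1),*
$$\|E\|_{L^p(Q)\to L^q}\gtrsim\mathcal M\prod_{i=j+2}^d\Big(\log\frac{2l_i}{l_{j+1}}\Big)^{\frac12-\frac1q}. \tag{1.2}$$
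*If $(\mathrm R_2)$ holds, this is sharp for $3<q\le4$ and $q\le p\le\infty$:*
$$\|E\|_{L^p(Q)\to L^q}\sim|Q|^{\frac1q-\frac1p}(l_1\cdots l_{d-2})^{1-\frac2q}\,l_{d-1}^{2-\frac6q}\Big(\log\frac{2l_d}{l_{d-1}}\Big)^{\frac12-\frac1q}.$$

We do not determine the exact rate for $q\le3$ or for perturbed phases.

The key to Theorem 1 is that restriction implies the reverse square function estimate.

**Theorem 3.** *Assume $(\mathrm R_d)$ and let $s=2+2/d$. Let $\xi_\theta\in B(0,CN)$ be $C^{-1}$-separated points. Let $F_\theta\in L^2(\mathbb R^{1+d})$ have spectrum in $\{(\omega,\xi):|\xi-\xi_\theta|\le C,\ |\omega-|\xi|^2|\le C\}$. Then*
$$\Big\|\sum F_\theta\Big\|_s\lesssim_\varepsilon N^\varepsilon\Big\|\Big(\sum|F_\theta|^2\Big)^{1/2}\Big\|_s.$$

The opposite implication is discussed by Carbery [Ca2]. Temur [Te] recently derived a square function estimate for the cone in $\mathbb R^4$ from OpenAI's local smoothing and propagation statements. The point of Theorem 3 is that the bare restriction estimate suffices, in every dimension.

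**Notation.** Put $s=2+2/d$, $s_*=2+4/d$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $w(x)=\langle x\rangle^{-2d}$. Let $U_t$ be the Fourier multiplier $e^{it|\xi|^2}$. We write $X\lessapprox Y$ if $X\le C_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$. By Khintchine's inequality, the linear estimates below and Theorem 3 extend to $\ell^2$-valued functions.

We also use *local orthogonality*: if the $u_\theta$ have spectra in balls of radius $O(1)$ with separated centres, then $\int_{B(x,1)}|\sum u_\theta|^2\lesssim\sum|u_\theta|^2*w(x)$.

## 2. From restriction to the square function

Assume $(\mathrm R_d)$ in Sections 2–4. Interpolation with Plancherel's theorem, followed by rescaling, gives
$$\|Ef\|_{L^s([-T,T]\times\mathbb R^d)}\lesssim_\varepsilon(NT)^\varepsilon\|f\|_s \tag{2.1}$$
for $N,T\ge1$ and $f$ supported in a ball of radius $N$.

Fix a tensor product $\varphi$ such that $\hat\varphi\in C_c^\infty((-1,1)^d)$ is real and even and $\sum_{k\in\mathbb Z^d}\hat\varphi(\xi-k)^2=1$. For $z=(n,k)\in\mathbb R^{2d}$ put
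$$\varphi_z(x)=e^{ik\cdot x}\varphi(x-n),\qquad S_tz=(n-2tk,k).$$
The $\varphi_z$ with $z\in\mathbb Z^{2d}$ form a Parseval frame, and
$$U_t\varphi_z(x)=e^{i(k\cdot x+t|k|^2)}(U_t\varphi)(x-n+2tk),\qquad |U_t\varphi(x)|\lesssim_M(1+|x|/\langle t\rangle)^{-M}. \tag{2.2}$$

For an integer $N\ge2$, let $P_Nu$ be the part of the frame expansion of $u$ with $|k|_\infty\le N$. This is a Fourier multiplier, equal to $1$ on $[-N,N]^d$ and supported in $[-N-1,N+1]^d$. It is a product of one-dimensional multipliers of bounded variation, so it is uniformly bounded on $L^s$.

For coefficients $c_z$ with $|k|\lesssim N$, set
$$u_c=\sum c_z\varphi_z,\qquad\sigma_c(t,x)=\sum|c_{n,k}|^2\,w(x-n+2tk).$$

**Lemma 2.1.** *We have*
$$\|U_tP_Nu\|_{L^s([-1,1]\times\mathbb R^d)}\lessapprox\|u\|_s, \tag{2.3}$$
$$\int_0^1\!\!\int\sigma_c^{s/2}\lessapprox\min\Big\{\sum_n\Big(\sum_k|c_{n,k}|^2\Big)^{s/2},\ \sum_k\Big(\sum_n|c_{n,k}|^2\Big)^{s/2}\Big\}, \tag{2.4}$$
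$$\iint_{0\le t\le1,\ \sigma_c\le A}|U_tu_c|^{s_*}\lessapprox A^{2/d}\|c\|_2^2\qquad(A>0). \tag{2.5}$$

*Proof.* Estimate (2.3) is the pseudoconformal argument of [Ca1, Ro]. For $|t|\le1$, the kernel of $U_tP_N$ is $O(|x|^{-M})$ when $|x|\ge CN$. So we may assume that $u$ is supported in a cube of side $N$. For $|t|\le N^{-2}$, the operator $U_tP_N$ is bounded on $L^s$. For the other times, discard $P_N$ and use $|U_tu(x)|=c|t|^{-d/2}|Eu(-1/4t,x/2t)|$. This gives
$$\int_{N^{-2}\le|t|\le1}\|U_tu\|_s^s\,dt\sim\int_{1/4\le|t|\le N^2/4}\|Eu(t)\|_s^s\,\frac{dt}{|t|},$$
and (2.1) applies.

For (2.4), note that $\sigma_c\lesssim w*\sum|c_zU_t\varphi_z|^2$. Apply the $\ell^2$-valued forms of (2.3) and (2.1), respectively, to the family $(c_z\varphi_z)$.

For (2.5) we use refined decoupling [GIOW, Theorem 4.2], also found by Du and Zhang. At scale $R=N^2$ it says the following. Let $W$ be a set of indices with $|n|,|k|\lesssim N$ and $|c_z|\sim b$. Suppose each point of $Y\subset[0,1]\times B(0,CN)$ lies in at most $M$ of the tubes $|x-n+2tk|\le N^\delta$, $z\in W$. Then
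$$\iint_Y\Big|\sum_Wc_zU_t\varphi_z\Big|^{s_*}\lesssim_{\varepsilon,\delta}N^\varepsilon M^{2/d}\,b^{s_*}\,\#W.$$

Normalize $A=1$, and consider the points with $\sigma_c\le1$ and $x$ in a fixed cube of side $N$. There the terms with $|c_z|\ge1$ contribute $O(\sigma_c)=O(1)$ to $U_tu_c$. The terms with $|c_z|\le N^{-d}$ also contribute $O(1)$, and so do the remaining terms with $n$ at distance at least $CN$ from the cube.

What is left splits into $O(\log N)$ classes with $|c_z|\sim b$. For each class we may take $M\lesssim N^{2d\delta}b^{-2}$, which gives the bound $N^{\varepsilon+4\delta}b^2\#W$. Sum over the cubes and take $\delta$ small. The region where $|U_tu_c|=O(1)$ is controlled by $\|u_c\|_2^2\le\|c\|_2^2$. ∎

We now replace the $L^s$ norm in (2.3) by local $L^2$ norms. Define
$$h(u)=\sup_n\sum_k|\langle u,\varphi_{n,k}\rangle|^2.$$
Periodization gives $\sum_k|\langle u,\varphi_{n,k}\rangle|^2\lesssim|u|^2*w(n)$. Hence $h(u)\lesssim\sup_x\int_{B(x,1)}|u|^2$.

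**Proposition 2.2.** $\displaystyle\int_{-1}^1\|U_tP_Nu\|_s^s\,dt\lessapprox\|u\|_2^2\,h(u)^{1/d}$.

*Proof.* The idea is to restart the evolution at a time when most of the mass has small height.

Let $K(N)$ be the best constant for the time interval $[0,1]$. By complex conjugation it is also the best constant for $[-1,0]$. Since $|U_tP_Nu|\lesssim N^dh(u)^{1/2}$, we have $K(N)\lesssim N^2$.

Let $h(u)=1$ and $m=\|u\|_2^2$. Write $P_Nu=u_c$, where $c$ is the truncated sequence of frame coefficients. Fix $A\ge1$. By (2.4), (2.5) and Chebyshev's inequality, there is $t_0\in[0,1]$ such that $v=U_{t_0}P_Nu$ and $\sigma=\sigma_c(t_0,\cdot)$ satisfy
$$\int\sigma^{1+1/d}\lessapprox m,\qquad\int_{\sigma\le2A}|v|^{2+4/d}\lessapprox A^{2/d}m.$$
Local orthogonality gives $\int_{B(x,1)}|v|^2\lesssim\sigma(x)$. Also $|\partial^\alpha\sigma|\lesssim_\alpha\sigma$.

Let $\chi=\chi_0(\sigma/A)$, where $\chi_0$ is smooth and $1_{[0,1]}\le\chi_0\le1_{[-1,2]}$. All derivatives of $\chi$ are uniformly bounded. Split $v=v_1+v_2+v_3$, where
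$$v_1=(1-\chi)v,\qquad v_2=\chi v\,1_{|v|\le A},\qquad v_3=\chi v\,1_{|v|>A}.$$
Then $U_tP_Nu=\sum_iU_{t-t_0}P_{N+1}v_i$. We estimate the $s$-th power of the norm of each term.

*The term $v_1$.* We have $\|v_1\|_2^2\lesssim\int_{\sigma\gtrsim A}\sigma\lessapprox A^{-1/d}m$. By (2.2) and integration by parts,
$$|\langle(1-\chi)U_{t_0}\varphi_{z'},U_{t_0}\varphi_z\rangle|\lesssim_M\langle S_{t_0}(z-z')\rangle^{-M}\sim\langle z-z'\rangle^{-M}.$$
Hence $h(U_{-t_0}v_1)\lesssim1$, and this term contributes $\lessapprox K(N+1)A^{-1/d}m$.

*The term $v_2$.* We have $\|v_2\|_s^s\le A^{2/d}m$. By (2.3) this term contributes $\lessapprox A^{2/d}m$.

*The term $v_3$.* We have $\|v_3\|_2^2\lessapprox A^{-4/d}A^{2/d}m$ and $h(v_3)\lesssim A$. This term contributes $\lessapprox K(N+1)A^{-1/d}m$.

Altogether,
$$K(N)\lessapprox A^{2/d}+A^{-1/d}K(N+1).$$
If $K(N)\lessapprox N^\alpha$, the choice $A=N^{\alpha d/3}$ gives $K(N)\lessapprox N^{2\alpha/3}$. Iterating proves the proposition. ∎

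*Proof of Theorem 3.* We first show, with $B$ running over the unit lattice cubes, that
$$\int_{-1}^1\|U_tP_Nu\|_s^s\,dt\lessapprox\sum_B\|u\|_{L^2(B)}^s. \tag{2.6}$$
As before we may assume that $u$ is supported in a cube of side $N$. Normalize $\max_B\|u\|_{L^2(B)}=1$. Sort the cubes into $O(\log N)$ classes by the dyadic size of $\|u\|_{L^2(B)}$, with one class for all sizes below $N^{-d}$. Proposition 2.2, applied to each class, gives (2.6).

By rescaling, if $u$ has spectrum in $B(0,CN)$, the same bound holds for $U_tu$ on $[-T,T]$ with an extra factor $T^C$.

Let $F=\sum F_\theta$. Choose a Schwartz function $\psi$ with $\hat\psi=1$ on $[-C,C]$. The spectral hypothesis gives
$$F(t)=\int\psi(t')\,U_{t'}F(t-t')\,dt'. \tag{2.7}$$
Therefore
$$\|F\|_s^s\lesssim\iint|\psi(t')|\,\|U_{t'}F(t)\|_s^s\,dt'\,dt\lessapprox\int\sum_B\|F(t)\|_{L^2(B)}^s\,dt.$$
Local orthogonality and Young's inequality finish the proof. ∎

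## 3. Transference to $\mathcal G(Q)$

**Proposition 3.1.** *Let $g\in\mathcal G(Q)$ with $\operatorname{diam}Q\le N$. With $\theta$ running over the unit lattice cubes,*
$$\int_0^1\|E_gf(t)\|_s^s\,dt\lessapprox\sum_\theta\|f1_\theta\|_2^s\le\|f\|_s^s. \tag{3.1}$$

*Proof.* We iterate over scales, in the manner of Pramanik and Seeger [PS].

Fix a large integer $J$ and a power of two $D$ with $N^{1/J}\le D<2N^{1/J}$. Cut each side of $Q$ into $D^2$ equal parts. At the cost of a factor $N^{O(1/J)}$, we may then assume that $D^2g$ differs by $O(D^{-2})$ on $Q$ from a constant matrix $H\sim I$. After subtracting an affine function, we also have $|\nabla g|\lesssim N$.

Take a Schwartz function $\psi$ with spectrum in $[-1,1]$ and $|\psi|\ge1$ on $[0,1]$. Put $F_\tau=\psi(t)E_g(f1_\tau)$, and let $G_j=(\sum|F_\tau|^2)^{1/2}$, the sum being over dyadic cubes $\tau$ of side $D^j$. We claim that
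$$\|G_{j+1}\|_s\lessapprox\|G_j\|_s\qquad(0\le j<J). \tag{3.2}$$

Let $\rho=D^j$. For a cube $\tau$ of side $D\rho$ meeting $Q$, choose $\xi_\tau\in\tau\cap Q$. Taylor's theorem gives, on $\tau\cap Q$,
$$g(\xi)=\tfrac12\langle H\eta,\eta\rangle+b_\tau+O(\rho^2),\qquad\eta=\xi-\xi_\tau+H^{-1}\nabla g(\xi_\tau),$$
where $b_\tau$ is a constant. Thus multiplying $F_\tau$ by a space-time character moves its spectrum into the vertical $O(\rho^2)$-neighbourhood of
$$\omega=\tfrac12\langle H\eta,\eta\rangle,\qquad|\eta|\lesssim N.$$
This paraboloid is the same for every $\tau$, and the character changes no absolute values.

For each $\tau$, label its translated subcubes of side $\rho$ by distinct nearby points of $\rho\mathbb Z^d$. Rescale by $\rho$ and normalize $H$. The $\ell^2$-valued form of Theorem 3, with components indexed by $\tau$, now gives (3.2).

Only $O(1)$ cubes of side $D^J$ meet $Q$, so it remains to estimate $G_0$. By the decay of $\psi$ and modulation of $f$, it suffices to do so for $0\le t\le1$.

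Let $k_\theta\in\mathbb Z^d$ be nearest to $\nabla g(\xi_\theta)/2$, where $\xi_\theta\in\theta\cap Q$. By convexity, $\theta\mapsto k_\theta$ is $O(1)$-to-one. The function $E_g(f1_\theta)(t,y-2tk_\theta)$ has spectrum in a ball of radius $O(1)$. Let $b_{n,\theta}$ be the supremum of its modulus over $0\le t\le1$, $|y-n|_\infty\le1$. The Sobolev inequality and Plancherel's theorem give $\sum_nb_{n,\theta}^2\lesssim\|f1_\theta\|_2^2$. Moreover,
$$G_0^2\lesssim\sum_{n,\theta}b_{n,\theta}^2\,w(x-n+2tk_\theta).$$
The second bound in (2.4) gives the required estimate for $G_0$. Since $J$ is arbitrary, (3.1) follows. ∎

## 4. Proof of Theorem 1

### 4.1. Standard estimates

Extend $g$ across the faces of $Q$ by higher-order reflection. This preserves the bound on each partial derivative up to a constant. So the extension is in $\mathcal G((1+c)Q)$, with a larger $\Lambda$. Choose a smooth cutoff $\chi$ adapted to $(1+c)Q$, with $1_Q\le\chi\le1$. Then
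$$|\mathcal K(t,x)|\lesssim|t|^{-d/2},\qquad\text{where }\ \mathcal K(t,x)=\int e^{i(x\cdot\xi+tg(\xi))}\chi(\xi)\,d\xi. \tag{4.1}$$

To see this, rescale to $|t|=1$ and freeze the variables with $l_i<1$, which range over a set of bounded measure. In the other $n\le d$ variables, $\chi$ has bounded derivatives, and the phase $\phi$ has bounded derivatives of orders $2,\dots,d+2$. Integrate by parts $n+1$ times with $\langle\nabla\phi\rangle^{-2}(1-i\nabla\phi\cdot\nabla)$. The result is $O(\int\langle\nabla\phi\rangle^{-n-1})$, which is $O(1)$ by uniform convexity.

The usual $TT^*$ argument shows that convolution with $\mathcal K$ maps $L^{s_*'}$ to $L^{s_*}$. Hence
$$\|E_gf\|_{s_*}\lesssim\|f\|_2. \tag{4.2}$$

If $f_1,f_2$ are supported in unit cubes at distance $\rho\gg1$, then
$$\|E_gf_1\,E_gf_2\|_2^2\lesssim\rho^{-1}\|f_1\|_2^2\|f_2\|_2^2. \tag{4.3}$$
This follows from Plancherel and Cauchy–Schwarz, because $\xi\mapsto g(\xi)+g(\zeta-\xi)$ has derivative $\gtrsim\rho$ in a fixed direction on the relevant convex set.

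### 4.2. Sparse balls

The next two lemmas are a form of Tao's $\varepsilon$-removal method [Ta].

**Lemma 4.1.** *Let $\#Z\le n$, where $n\ge2$. Let $J\ge1$ be an integer and put $R_j=n^{12^j}$. Then $Z$ is covered by families $\mathcal B_{j,i}$, with $0\le j<J$ and $1\le i\lesssim Jn^{1/J}\log n$. Each $\mathcal B_{j,i}$ consists of at most $n$ balls of radius $R_j$ with $R_j^{12}$-separated centres.*

*Proof.* Each $\zeta\in Z$ has an index $j<J$ with
$$\#(Z\cap B(\zeta,R_{j+1}))\le n^{1/J}\,\#(Z\cap B(\zeta,R_j)).$$
One index serves at least $\#Z/J$ points. Take a maximal $R_{j+1}$-separated subset of those points. The $R_j$-balls about them are disjoint and contain at least $\#Z/(Jn^{1/J})$ points of $Z$. Remove these points and repeat. ∎

**Lemma 4.2.** *Let $R\ge2$ be an integer. Suppose the sides of $Q$ are at least $1/R$, and $|\xi|,|\nabla g|\lesssim1$ on $Q$. Cut each side into $R^3$ equal parts, and let $\mathbb E$ denote averaging over the resulting cells. For $\zeta=(t,x)$, put $e_\zeta=e^{i(x\cdot\xi+tg)}$ and $\Pi_\zeta f=\overline{e_\zeta}\,\mathbb E(e_\zeta f)$. Then:*

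1. *$\|\Pi_\zeta f\|_\infty\le\|f\|_\infty$, and $|E_g(f-\Pi_\zeta f)|\lesssim R^{-2}\|f\|_1$ on $B(\zeta,CR)$.*
2. *For at most $R$ points $\zeta_i$ that are $\gtrsim R^{12}$-separated, $\sum_i\|\Pi_{\zeta_i}f\|_2^2\lesssim\|f\|_2^2$.*

*Proof.* If $|\zeta'|\lesssim R$, then $e_{\zeta'}$ varies by $O(R^{-2})$ on each cell. This proves 1.

The $\Pi_\zeta$ are orthogonal projections. Van der Corput's lemma in one variable gives
$$\|\Pi_\zeta\Pi_{\zeta'}\|=\|\mathbb Ee_{\zeta-\zeta'}\|_\infty\lesssim R^4|\zeta-\zeta'|^{-1/2}.$$
For the separated points this is $O(R^{-2})$, so Schur's test proves 2. ∎

**Lemma 4.3.** *If $\operatorname{diam}Q\lesssim1$ and $|f|\le1$, then $|\{|E_gf|>\lambda\}|\lesssim_\varepsilon\lambda^{-s-\varepsilon}\|f\|_2^2$.*

*Proof.* Normalize so that $|\xi|,|g|,|\nabla g|\lesssim1$. If the set is nonempty, then $|Q|\ge\lambda$, so all sides are $\gtrsim\lambda$. The function $E_gf$ is $O(1)$-Lipschitz. By (4.2), the set is therefore covered by at most $n=\lceil C\lambda^{-C}\rceil$ unit balls.

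Apply Lemma 4.1 to their centres. On each doubled ball $B(\zeta,2R_j)$, Lemma 4.2 lets us replace $f$ by $\Pi_\zeta f$ with error below $\lambda/2$. The rescaled estimate (3.1) shows that this ball contributes at most $C_\delta R_j^\delta\lambda^{-s}\|\Pi_\zeta f\|_2^2$. Summing, the measure is
$$\lesssim_\delta J^2n^{1/J}(\log n)\,R_J^\delta\,\lambda^{-s}\|f\|_2^2.$$
Choose $J$ large and then $\delta$ small. ∎

### 4.3. The scaling line

**Lemma 4.4.** *Let $q>s$ and $\rho\gtrsim1$. Let $\Omega_1,\Omega_2\subset Q$ have measure at most $1$, with $\operatorname{diam}(\Omega_1\cup\Omega_2)\sim\operatorname{dist}(\Omega_1,\Omega_2)\sim\rho$. If $|f_i|\le1_{\Omega_i}$, then*
$$\int|E_gf_1\,E_gf_2|^{q/2}\lesssim\rho^{-c}\qquad\text{for some }c=c(q,d)>0.$$

*Proof.* We may assume $\operatorname{diam}Q\lesssim\rho$. Note that $|E_gf_i|\le1$. Let $X_\eta=\{|E_gf_1E_gf_2|>\eta^2\}$ for $0<\eta\le1$. Rescaling Lemma 4.3 gives
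$$|X_\eta|\lesssim_\varepsilon\eta^{-s-\varepsilon}\rho^{d\varepsilon}.$$
We will show that also $|X_\eta|\lesssim\eta^{-C}\rho^{-c}$ for large $\rho$. A weighted geometric mean of the two bounds, integrated against $\eta^{q-1}d\eta$, then proves the lemma.

Write $f_i=f_i'+f_i''$, where $f_i'$ is the restriction of $f_i$ to the unit cubes $\theta$ with $|\Omega_i\cap\theta|>\rho^{-1/4}$. There are at most $\rho^{1/4}$ such cubes, so (4.3) gives $\|E_gf_1'E_gf_2'\|_2\lesssim\rho^{-1/4}$.

On $X_\eta$, either $|E_gf_1'E_gf_2'|>\eta^4/4$, or $|E_gf_i''|>\lambda:=\eta^2/2$ for some $i$. Chebyshev's inequality handles the first case.

For the second case, let $Y=\{|E_gf_i''|>\lambda\}$, which has finite measure by (4.2). Put $Y_j=Y\cap\{j\le t<j+1\}$. By (3.1),
$$|Y_j|\lesssim_\varepsilon\lambda^{-s}\rho^{\varepsilon-1/(4d)}.$$
By duality there is $G$ with $|G|=1_Y$ and $\lambda^2|Y|^2\le\langle\mathcal K*G,G\rangle$. Split $G$ according to the $Y_j$. Use the $L^{s_*'}\to L^{s_*}$ bound for pairs with $|j-j'|\le T$, and (4.1) for the others:
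$$\lambda^2|Y|^2\lesssim T\sum_j|Y_j|^{1+\frac2{d+2}}+T^{-d/2}|Y|^2.$$
With $T=C\lambda^{-4/d}$ the last term is absorbed. Hence
$$|Y|\lesssim\lambda^{-s_*}\max_j|Y_j|^{\frac2{d+2}}\lesssim\lambda^{-C}\rho^{-c}.\qquad∎$$

We conclude with the Whitney argument of [TVV]. Let $s<q\le4$ and $|f|\le1_\Omega$. By scale invariance we may assume $|\Omega|=1$. Write
$$(E_gf)^2=\sum_{r\in2^{\mathbb Z}}\ \sum_{\tau\sim\tau'}E_g(f1_\tau)\,E_g(f1_{\tau'}),$$
where $\tau,\tau'$ are nonadjacent dyadic cubes of side $r$ with adjacent parents. For fixed $r$ the terms have boundedly overlapping $x$-spectra. Interpolation between $L^1$ and $L^2$ shows that the $(q/2)$-th power of the $L^{q/2}$ norm of their sum is bounded by a constant times the sum of the corresponding powers.

Put $m=|\Omega\cap(\tau\cup\tau')|\lesssim\min(1,r^d)$. Rescale by $m^{1/d}$ and apply Lemma 4.4:
$$\int|E_g(f1_\tau)E_g(f1_{\tau'})|^{q/2}\lesssim m^{1+q-s}(rm^{-1/d})^{-c}\lesssim m\,\min(r^{d(q-s)},r^{-c}).$$
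For each $r$ the numbers $m$ sum to $O(1)$. The sum over $r$ therefore converges, and $\|E_gf\|_q\lesssim1$. Since $|E_gf|\le1$, this also holds for $q>4$.

We have proved restricted strong type on the scaling line for all $q>s$, which is the range $q>p$. Marcinkiewicz interpolation gives Theorem 1. ∎

## 5. The upper bound in Theorem 2

Assume $(\mathrm R_2)$. Hölder's inequality reduces the problem to $p=q$. As in [DG, SS], apply Hausdorff–Young in $x_1,\dots,x_{d-2}$, followed by Minkowski and Hölder. This reduces it to $d=2$, with the factor $(l_1\cdots l_{d-2})^{1-2/q}$. After rescaling, we must prove
$$\|Ef\|_q\lesssim L^{\frac12-\frac1q}\|f\|_q,\qquad\operatorname{supp}f\subset[0,1]\times[0,2^L], \tag{5.1}$$
for integers $L\ge1$.

Write the frequency as $(\xi,\eta)$ and the physical variables as $(t,x,y)$. On functions of $\xi$ alone, $E$ denotes extension from the parabola. The symbols $U_t$, $\varphi_z$, $S_t$ now refer to the single variable $y$. For $\tau\in\mathbb Z$ put $f_\tau=f1_{\tau\le\eta<\tau+1}$.

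The case $q=4$ is the Córdoba–Fefferman argument. The spectrum of $Ef_\tau Ef_{\tau'}$ determines $\tau+\tau'$ and $|\tau-\tau'|$ up to $O(1)$. So by (4.2) and (4.3),
$$\|Ef\|_4^4\lesssim\sum_{\tau,\tau'}\frac{\|f_\tau\|_2^2\|f_{\tau'}\|_2^2}{1+|\tau-\tau'|}\lesssim L\|f\|_4^4.$$

For $3<q<4$ put $a=q/2-1\in(\frac12,1)$. By Marcinkiewicz interpolation it suffices to prove
$$\|Ef\|_q^q\lesssim L^a\|f\|_2^2\qquad\text{when }|f|\le1. \tag{5.2}$$
Summing over the $L$ dyadic scales would give $L$ in place of $L^a$. The gain comes from an entropy argument, which shows that the data is close to a tensor product at most scales.

### 5.1. A phase space energy

For a finite measure $\mu$ on $\mathbb R^2$, a finite interval $\mathcal I\subset\mathbb Z$ and $\frac12\le a\le1$, define
$$\Phi^a_{\mathcal I}(\mu)=\int\Big(\sum_{j\in\mathcal I}2^{-j}\mu(B(z,2^j))\Big)^a\,d\mu(z),$$
using sup-norm balls. This is increasing in $\mu$ and subadditive in $\mathcal I$. If $\mathcal D_j$ denotes the dyadic squares of side $2^j$, then
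$$\Phi^a_{\{j\}}(\mu)\sim2^{-ja}\sum_{P\in\mathcal D_j}\mu(P)^{1+a}. \tag{5.3}$$

**Lemma 5.1.** *The following hold uniformly in $\mathcal I$ and $a$.*

1. *$\Phi^a_{\mathcal I}(\sum\mu_i)^{1/2}\lesssim\sum\Phi^a_{\mathcal I}(\mu_i)^{1/2}$.*
2. *Let $j=\min\mathcal I$. If $\mu(P)\lesssim\sum_{e\in\mathbb Z^2}\langle e\rangle^{-4}\nu(P+2^je)$ for all $P\in\mathcal D_j$, then $\Phi^a_{\mathcal I}(\mu)\lesssim\Phi^a_{\mathcal I}(\nu)$.*

*Proof.* Use the nine dyadic grids shifted by thirds. For each grid, let $\tilde\Phi$ be the functional obtained by replacing $B(z,2^j)$ by the square of side $2^j$ containing $z$. Every ball of radius $2^j$ lies in a square of side $2^{j+3}$ of one of the grids. By (5.3), adjacent single scales have comparable energy. Hence $\Phi\sim\max\tilde\Phi$.

Let $V_P=\sum_{P'\supseteq P}\mu(P')/\operatorname{side}(P')$, using the scales in $\mathcal I$. A positive sequence $\lambda_i$ with partial sums $V_i$ satisfies $(\sum\lambda_i)^a\sim\sum\lambda_iV_i^{a-1}$. Thus, as in [COV],
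$$\tilde\Phi(\mu)\sim\sum_P\frac{\mu(P)^2}{\operatorname{side}(P)}\,V_P^{a-1}.$$
The factor $V_P^{a-1}$ decreases as $\mu$ increases, so Minkowski's inequality gives 1.

The hypothesis of 2 passes to each shifted grid, and $\tilde\Phi$ is an increasing function of the masses of the smallest squares. Now apply 1 to $\sum_e\langle e\rangle^{-4}\nu(\cdot+2^je)$ and use the translation invariance of $\Phi$. ∎

Associate to $f$ the measures
$$\mu_{t,x}=\sum_{z\in\mathbb Z^2}|\langle Ef(t,x,\cdot),\varphi_z\rangle|^2\,\delta_z.$$

**Lemma 5.2.** *For $f$ as in (5.1), $3<q<4$ and $a=q/2-1$,*
$$\|Ef\|_q^q\lesssim\sum_{i\ge0}2^{-i/2}\iint\Phi^a_{[0,L+i]}(\mu_{t,x})\,dt\,dx.$$

*Proof.* Let $u\in L^2(\mathbb R)$ have spectrum in $[0,2^L]$ and frame coefficients $c_z$. Put $\mu=\sum|c_z|^2\delta_z$. For $Z\subset\mathbb Z^2$ put $u_Z=\sum_Zc_z\varphi_z$. With norms taken for the measure $\langle t\rangle^{-40}dt\,dy$, we have
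$$\|U_tu_Z\|_2^2\lesssim\mu(Z),\qquad\|U_tu_Z\|_4^4\lesssim\int_Z\kappa*\mu\,d\mu,$$
where
$$\kappa(n,k)=\int\langle t\rangle^{-24}\langle n-2tk\rangle^{-4}\,dt\lesssim\frac{\langle k\rangle}{\langle(n,k)\rangle^2}.$$

To prove the $L^4$ bound, note that the weight is comparable to the fourth power of a band-limited function. The orthogonality used for $q=4$ therefore reduces it to the weighted integral of $(\sum_k|U_tu_{Z,k}|^2)^2$, where $u_{Z,k}$ collects the terms of frequency $k$. By (2.2),
$$|U_tu_{Z,k}(y)|^2\lesssim\langle t\rangle^8\sum_{n:(n,k)\in Z}|c_{n,k}|^2\langle y-n+2tk\rangle^{-4}.$$
Integrating gives the stated bound.

At height $\lambda$, use the $L^2$ bound on $Z=\{\kappa*\mu>\lambda^2\}$ and the $L^4$ bound on its complement. Integrating the distribution function gives
$$\|U_tu\|_q^q\lesssim\int(\kappa*\mu)^a\,d\mu.$$
For $|k|\lesssim2^L$ we have $\kappa(z)\lesssim\sum_{i\ge0}2^{-i}\sum_{j=0}^{L+i}2^{-j}1_{|z|_\infty\le2^j}$.

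Finally, for fixed $x$ the function $Ef(\cdot,x,\cdot)$ has spectrum in $0\le\omega-\eta^2\le1$, so it satisfies (2.7). Apply the preceding estimates to $u=Ef(t,x,\cdot)$ and integrate in $(t,x)$. ∎

### 5.2. The entropy argument

Fix $R=2^h\ge2$. In Sections 5.2 and 5.3, $\lessapprox$ allows a factor $C_\varepsilon R^\varepsilon$ independent of $L$. Also $\Phi=\Phi^{1/2}$, and $\iint$ is over $|t|,|x|\le R$.

Let $V$ be the space of step functions on the $R^3$ equal subintervals of $[0,1]$. A *configuration* is a countable family of points $z_\alpha=(y_\alpha,v_\alpha)\in\mathbb R^2$, not necessarily distinct, and functions $f_\alpha\in V$, with finite mass $M=\sum\|f_\alpha\|_2^2$. A vector-valued $f_\alpha$ is regarded as several functions at the same point. For $\rho\in2^{\mathbb Z}$, call the configuration *$\rho$-admissible* if
$$\sum_{v_\alpha\in I}|f_\alpha(\xi)|^2\le\rho$$
for every $\xi$ and every dyadic interval $I$ of length $\rho$. It is then also $2\rho$-admissible. Put
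$$\nu_{t,x}=\sum_\alpha|Ef_\alpha(t,x)|^2\,\delta_{S_tz_\alpha}.$$

Let $K(L)$ be the least constant such that $\iint\Phi_{\mathcal I}(\nu_{t,x})\le K(L)M$ whenever $\#\mathcal I\le L$ and the configuration is $\rho$-admissible with $R\rho\le2^{\min\mathcal I}$. This inequality is invariant when the $z_\alpha$, the $|f_\alpha|^2$, $\rho$ and all the scales are multiplied by the same power of two.

**Proposition 5.3.** $K(L)\lessapprox L^{1/2}$.

*Proof.* **Step 1: one scale.** Normalize $\rho=1$ and $\mathcal I=\{h\}$. For a dyadic interval $I'$ of length $R$ put
$$W(t,x,y)=\sum_{v_\alpha\in I'}|Ef_\alpha(t,x)|^2\,|U_t\varphi_{z_\alpha}(y)|^2.$$
Half the $L^2$ mass of $U_t\varphi$ lies in $[-CR,CR]$. So $\nu_{t,x}(I\times I')\lesssim\int_{CI}W\,dy$ when $|I|=R$. By Hölder's inequality,
$$R^{-1/2}\sum_I\nu_{t,x}(I\times I')^{3/2}\lesssim\int W^{3/2}\,dy.$$
Apply the $\ell^2$-valued form of (2.1), with $d=2$, to the data $f_\alpha\otimes\hat\varphi_{z_\alpha}$. Their square sum is $O(1)$ by admissibility. Summing over $I'$ and using (5.3) gives $K(1)\lessapprox1$.

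**Step 2: products.** Let $\beta$ be a finite measure with $\beta(\mathbb R\times I)\le\theta\rho$ for all dyadic $I$ of length $\rho$. Put $\beta_t=(S_t)_*\beta$. Let $A$ be a vector-valued function on $[0,1]$ with $\|A\|_2\le1$ and $|A|^2\le8/\theta$. We claim that, if $R\rho\le2^{\min\mathcal I}$,
$$\iint\Phi_{\mathcal I}\big(|EA(t,x)|^2\beta_t\big)\lessapprox(\#\mathcal I)^{1/2}\|\beta\|. \tag{5.4}$$

The integrand equals $|EA|^3\Phi_{\mathcal I}(\beta_t)$. By Plancherel and (2.1) with $d=1$,
$$\int_{-R}^R\Big(\int|EA|^3dx\Big)^2dt\lesssim\int_{-R}^R\!\int|EA|^4\lessapprox\theta^{-1}.$$
For each $j\in\mathcal I$,
$$\int_{-R}^R\Phi^1_{\{j\}}(\beta_t)\,dt\lesssim2^{-j}\int_{|v-v'|\le2^j}\min\Big(R,\frac{2^j}{|v-v'|}\Big)\,d\beta(z)\,d\beta(z')\lesssim h\,\theta\,\|\beta\|.$$
Since $\Phi_{\mathcal I}(\beta_t)^2\le\|\beta\|\,\Phi^1_{\mathcal I}(\beta_t)$, Cauchy–Schwarz in $t$ gives (5.4).

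**Step 3: entropy.** For a dyadic square $P$, let $M_P$ be the mass of the part of the configuration in $P$. We ignore squares of mass zero. Define a positive operator of trace one on $V$, and its von Neumann entropy, by
$$\gamma_P=M_P^{-1}\sum_{z_\alpha\in P}\langle\cdot,f_\alpha\rangle f_\alpha,\qquad H_P=-\operatorname{tr}(\gamma_P\log\gamma_P)\in[0,3\log R].$$
Fix an orthonormal basis $(e_i)$ of $V$, and let $A_P=(\gamma_P^{1/2}e_i)_i$. Then $\|A_P\|_2=1$, and for every linear functional $\ell$ on $V$,
$$\sum_{z_\alpha\in P}|\ell(f_\alpha)|^2=M_P\,|\ell(A_P)|^2. \tag{5.5}$$

Use the scalar inequality $(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$. Apply it to the eigenvalues of $\gamma_{P'}$ and $\gamma_P$, where $P'\subset P$, weighting by the squared inner products of the eigenvectors. This gives
$$\|A_{P'}-A_P\|_2^2=\|\gamma_{P'}^{1/2}-\gamma_P^{1/2}\|_{HS}^2\le\operatorname{tr}\gamma_{P'}(\log\gamma_{P'}-\log\gamma_P).$$
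If the squares $P'$ partition $P$, then $M_P\gamma_P=\sum M_{P'}\gamma_{P'}$. Therefore
$$\Delta_P:=\sum_{P'}M_{P'}\|A_{P'}-A_P\|_2^2\le M_PH_P-\sum_{P'}M_{P'}H_{P'}. \tag{5.6}$$

**Step 4: recursion.** We show that for all integers $B,L\ge1$,
$$K(BL)\le C_\varepsilon R^\varepsilon BL^{1/2}+C_0\,h\,K(L), \tag{5.7}$$
with $C_0$ an absolute constant.

Normalize so that the configuration is $1$-admissible and $\mathcal I=[h,h+BL)$. Split $\mathcal I$ into the blocks $[h+bL,h+(b+1)L)$, $0\le b<B$. Fix $b$ and put $\rho=2^{bL}$. Let $P$ run over $\mathcal D_{(b+1)L}$ and $P'$ over $\mathcal D_{bL}$.

Remove from the block the $O(h)$ scales $j>(b+1)L-h-3$. By Step 1 they contribute $\lessapprox M$. At the remaining scales, $|S_tz-S_tz'|_\infty\le2^j$ forces $z,z'$ to lie in the same or adjacent squares $P$. Colour these squares with four colours by parity. By Lemma 5.1(1), at the cost of an absolute constant, we may treat each $P$ separately and add the results.

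By Lemma 5.1(2), again at the cost of an absolute constant, we may move each $z_\alpha$ to the centre $z_{P'}$ of its square $P'$. By (5.5) we are left with the $\rho$-admissible configuration
$$(z_{P'},\,M_{P'}^{1/2}A_{P'})_{P'\subset P}.$$

Group the squares $P'\subset P$ into rows according to their $v$-interval $I$, and write $\sum_I$ for a sum over one row. Let $\theta_I$ be the least power of two that is at least $\max(R^{-3},\rho^{-1}\sum_IM_{P'})$. Then $R^{-3}\le\theta_I\le1$. Set $G_I=\{\xi:\theta_I|A_P(\xi)|^2\le8\}$, and split
$$A_{P'}=A_P1_{G_I}+(A_{P'}-A_P1_{G_I}).$$

For each of the $O(h)$ values of $\theta_I$, the first terms form a product as in Step 2. By Lemma 5.1(1) they contribute $\lessapprox L^{1/2}M_P$.

The configuration formed by the second terms is $\rho$-admissible after division by $4$, since $1+\sqrt8<4$. We claim that its mass is at most $\Delta_P$. Only the points $\xi\notin G_I$ need attention. For such a point $\theta_I>R^{-3}$, because $|A_P|^2\le R^3$. Hence $\sum_IM_{P'}>\rho\theta_I/2$, and
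$$\sum\nolimits_IM_{P'}|A_P(\xi)|^2>4\rho\ge4\sum\nolimits_IM_{P'}|A_{P'}(\xi)|^2.$$
The triangle inequality now gives
$$\sum\nolimits_IM_{P'}|A_{P'}(\xi)|^2\le\sum\nolimits_IM_{P'}|A_{P'}(\xi)-A_P(\xi)|^2.$$
This proves the claim. So the second terms contribute $O(K(L)\Delta_P)$.

By (5.6), the sum of the $\Delta_P$ over all $P$ and all blocks telescopes, and is at most $3M\log R$. This proves (5.7).

Finally take $B=\lceil2C_0h\rceil^2$ and $k_n=B^{-n/2}K(B^n)$. Then
$$k_{n+1}\le C_\varepsilon R^\varepsilon B^{1/2}+\tfrac12k_n.$$
With Step 1 this gives $k_n\lessapprox1$ uniformly in $n$. Since $K$ is increasing and $B\lessapprox1$, the proposition follows. ∎

### 5.3. The local estimate

**Lemma 5.4.** *Suppose $|f|\le1$ and $f(\cdot,\eta)\in V$ for all $\eta$. For every interval $\mathcal I$ of nonnegative integers,*
$$\iint\Phi_{\mathcal I}(\mu_{t,x})\lessapprox(\#\mathcal I)^{1/2}\|f\|_2^2.$$

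*Proof.* First consider a scale $2^j<R^2$. For a dyadic interval $I$ of length $2^j$, let $f^I$ be the restriction of $f$ to $\operatorname{dist}(\eta,I)\le1$. By (5.3) and Hölder's inequality,
$$\Phi_{\{j\}}(\mu_{t,x})\lesssim\sum_I\sum_n\Big(\sum_{k\in I}\mu_{t,x}\{(n,k)\}\Big)^{3/2}\lesssim\sum_I\|Ef^I(t,x,\cdot)\|_3^3.$$
So (2.1) handles these $O(h)$ scales.

For the other scales, put $f_z(\xi)=(2\pi)^{-1}\langle f(\xi,\cdot),\hat\varphi_z\rangle$ for $z\in\mathbb Z^2$. The configuration $(z,f_z)$ is $1$-admissible and has mass at most $\|f\|_2^2$. Moreover,
$$Ef=2\pi\sum_zEf_z(t,x)\,U_t\varphi_z(y).$$
The matrix $\langle U_t\varphi_{z'},\varphi_z\rangle$ is a contraction on $\ell^2$. Its entries are $O_m((1+|z-S_tz'|/R)^{-m})$ for every $m$.

Let $P$ have side $r\ge R^2$. The block of this matrix with $z\in P$ and $S_tz'\in P+re$ has norm $O(\langle e\rangle^{-4})$. For $|e|_\infty\le1$ this is the contraction bound, and otherwise it follows from the Hilbert–Schmidt norm. Hence
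$$\mu_{t,x}(P)\lesssim\sum_e\langle e\rangle^{-4}\nu_{t,x}(P+re).$$
Lemma 5.1(2) and Proposition 5.3 finish the proof. ∎

### 5.4. Proof of (5.2)

Splitting $f$ in two, we may assume that the indices $\tau$ with $f_\tau\ne0$ have the same parity. The measure $\mu^\tau_{t,x}$ associated to $f_\tau$ is supported on the rows $k=\tau,\tau+1$. So $\mu=\sum\mu^\tau$. The mass of $\mu^\tau_{t,x}$ is
$$m_\tau(t,x)=2\pi\int_\tau^{\tau+1}|E[f(\cdot,\eta)](t,x)|^2\,d\eta.$$
For dyadic $\lambda\le8$ put $\mu^{(\lambda)}=\sum_\tau1_{\lambda/2<m_\tau\le\lambda}\,\mu^\tau$. We claim that, for every interval $\mathcal I$ of nonnegative integers,
$$\iint_{\mathbb R^2}\Phi^{1/2}_{\mathcal I}(\mu^{(\lambda)}_{t,x})\lesssim_\varepsilon\lambda^{-\varepsilon}(\#\mathcal I)^{1/2}\|f\|_2^2. \tag{5.8}$$

The function $m_\tau$ is $O(1)$-Lipschitz, and $\iint m_\tau^3\lesssim1$ by (4.2) with $d=1$. So $\{m_\tau>\lambda/2\}$ is covered by $n\sim\lambda^{-5}$ unit balls, where we take $n$ to be a power of two. Apply Lemma 4.1 separately for each $\tau$. By Lemma 5.1(1), at the cost of a factor $O_J(n^{3/J})$, we may fix one index $(j,i)$ common to all $\tau$.

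Put $R=R_j$ and tile the $(t,x)$-plane by squares $T$ of side $2R$. After a further bounded splitting, each $\tau$ has a family $\mathcal T_\tau$ of at most $n$ tiles with $\gtrsim R^{12}$-separated centres. On a tile $T$ we must estimate the energy of $\sum_{\tau:T\in\mathcal T_\tau}\mu^\tau$.

Let $\Pi_T$ be the projection of Lemma 4.2 for the centre of $T$, acting in $\xi$. Put
$$f^T=\sum_{\tau:T\in\mathcal T_\tau}\Pi_Tf_\tau.$$
Then $|f^T|\le1$ and $\sum_T\|f^T\|_2^2\lesssim\|f\|_2^2$. After modulation, Lemma 5.4 applies to $f^T$ on $T$. These terms contribute $\lesssim_\delta R^\delta(\#\mathcal I)^{1/2}\|f\|_2^2$ in total.

On $T$, the measure associated to $f_\tau-\Pi_Tf_\tau$ has mass $O(R^{-4}\|f_\tau\|_2^2)$. A measure on $\mathbb Z^2$ whose rows have mass $O(1)$ has energy at most $C(\#\mathcal I)^{1/2}$ times its total mass. So the errors contribute $O(nR^2R^{-4}(\#\mathcal I)^{1/2}\|f\|_2^2)$. Choosing $J$ large and then $\delta$ small proves (5.8).

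Each row of $\mu^{(\lambda)}$ has mass at most $\lambda$. Therefore $\Phi^1_{\{j\}}(\mu^{(\lambda)})\lesssim\lambda^{1/2}\Phi^{1/2}_{\{j\}}(\mu^{(\lambda)})$ for $j\ge0$. Applying (5.8) at single scales gives
$$\iint\Phi^1_{\mathcal I}(\mu^{(\lambda)})\lesssim\lambda^{\frac12-\varepsilon}\,\#\mathcal I\,\|f\|_2^2.$$
Hölder's inequality between this and (5.8) gives
$$\iint\Phi^a_{\mathcal I}(\mu^{(\lambda)})\lesssim\lambda^{a-\frac12-\varepsilon}(\#\mathcal I)^a\|f\|_2^2.$$
Since $a>\frac12$, Lemma 5.1(1) allows us to sum over $\lambda$. Lemma 5.2 then gives (5.2). ∎

## 6. The lower bound in Theorem 2

We use the randomization argument of [BCSS], as in [SS], together with a Kakeya construction of Schoenberg–Keich type [Ke]. Rescale so that $l_{j+1}=1$, and fix a small $c>0$.

Let $n\ge1$. For $k=\sum_{i<n}\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, put
$$y_k=2\sum_{i<n}\epsilon_i2^it_i,\qquad t_i=ci/n.$$
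Let $t\in[c/2,c]$ and choose $m<n$ with $t\in[t_m,t_{m+1}]$. In the sum
$$y_k-2tk=2\sum_i\epsilon_i2^i(t_i-t),$$
the terms with $i\le m$ total $O(2^m/n)$. The other terms take at most $2^{n-m}$ values. So the unit neighbourhood of $\{y_k-2tk\}_k$ has measure
$$\lesssim2^{n-m}(1+2^m/n)\lesssim2^n/n.$$

Let $\phi=\sum_k\pm e^{-iy_k\xi}1_{[k,k+1)}$ with random signs. The extension of the $k$-th term has modulus $\gtrsim1$ where $|x-y_k+2tk|\le c$. By the inequalities of Khintchine and Hölder, for every $t\in[c/2,c]$,
$$\mathbb E\|E\phi(t)\|_q^q\gtrsim2^n\,n^{q/2-1}.$$

Translate so that $Q=\prod[0,l_i]$, and take $f=\bigotimes f_i$. If $l_i<2$, let $f_i=1_{[0,l_i]}$; then $\|Ef_i(t)\|_q^q\gtrsim l_i^{q-1}$ for $|t|\le c$. If $l_i\ge2$, let $f_i$ be an independent copy of $\phi$ with $n=\lfloor\log_2l_i\rfloor$. Then $\|f\|_p\le|Q|^{1/p}$, and
$$\mathbb E\|Ef\|_q^q\gtrsim|Q|\,(l_1\cdots l_j)^{q-2}\prod_{i\ge j+2}(\log2l_i)^{q/2-1}.$$
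Undoing the rescaling gives (1.2). ∎
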